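# Tight Bounds on the Number of $k$-Runs under Hamming and Edit Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $k$-run is a maximal sequence of consecutive equal-length substrings whose two halves are at distance at most $k$. Nakashima, Radoszewski and Waleń [ESA 2025] proved that a string of length $n$ has $O(nk\log k)$ $k$-runs under the Hamming distance. We remove the logarithm and extend the theorem to insertions and deletions: the maximum number of $k$-runs is $\Theta(nk)$ under both the Hamming distance and the edit distance. If the two halves may have different lengths, so that the substrings are those within $k$ edits of a square, the maximum becomes $\Theta(\min(nk^2,n^2))$. We also compute all $k$-runs under the edit distance in $O(nk\log^2(2k))$ time, which is linear for constant $k$.

## 1 Introduction

A *square* is a concatenation of two equal strings. A string of length $n$ can have quadratically many occurrences of squares, but they group into $O(n)$ maximal repetitions, called *runs* [6], and in fact into fewer than $n$ [1]. This paper determines how the linear bound changes when the halves of a square may differ by $k$ errors.

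Positions are numbered from 1. We write $[i..j)=\{i,\dots,j-1\}$ and $[i..j]=[i..j+1)$, and $T[I]$ is the substring of $T$ on an interval $I$. Throughout, $T$ has length $n$, $k\ge1$ is an integer, and all hidden constants are absolute. The upper bounds hold over any alphabet. The algorithm assumes the word RAM and letters in $[0..n^{O(1)}]$.

### 1.1 Approximate Squares and $k$-Runs

Let $d$ be either the Hamming distance $d_H$ or the edit (Levenshtein) distance $\mathrm{ed}$. We set $d_H=\infty$ for strings of different lengths. Define
$$f_\ell(i)=d\big(T[i..i+\ell),\,T[i+\ell..i+2\ell)\big).$$
A *$k$-run of period $\ell$* under $d$ is a maximal interval of positions $i\in[1..n-2\ell+1]$ with $f_\ell(i)\le k$. For $d=\mathrm{ed}$ we call it a *$k$-edit run*.

For the Hamming distance, an algorithm of Landau, Schmidt and Sokol [9] gives the bound $O(nk\log(n/k))$ on the number of $k$-runs. Nakashima, Radoszewski and Waleń [10, Theorem 1] obtained $O(nk\log k)$ by charging $k$-runs to maximal gapped repeats. Their bound also covers *uniform* $k$-runs. These are the maximal intervals of positions $i$ on which the set $\{j\in[i..i+\ell):T[j]\ne T[j+\ell]\}$ is constant and has size at most $k$.

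For the edit distance we know of no earlier bound linear in $n$. Here the errors have no fixed positions, because the optimal alignment can change as the window slides.

**Theorem 1.** *Under both the Hamming distance and the edit distance, a string of length $n$ has $O(nk)$ $k$-runs. For all $n\ge100k$ and each of the two distances, some string of length $n$ over three letters has $\Omega(nk)$ $k$-runs.*

The upper bound is proved in Sections 2 and 3, and the lower bound in Section 4. The upper bound also holds for uniform $k$-runs, and for the total number of changes of value of the functions $\min(f_\ell,k+1)$. Its proof uses neither the runs theorem nor bounds on gapped repeats.

### 1.2 Squares with Unequal Halves

Call $S$ a *$k$-near-square* if $S=XY$ with $\mathrm{ed}(X,Y)\le k$, where $|X|$ and $|Y|$ may differ. These are the approximate tandem repeats of [9]. By the triangle inequality, they are exactly the strings within $k$ edits of a (possibly empty) square. A *free $k$-run of length $m$* is a maximal interval of positions $i\in[1..n-m+1]$ such that $T[i..i+m)$ is a $k$-near-square.

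**Theorem 2.** *A string of length $n$ has $O(\min(nk^2,n^2))$ free $k$-runs. For all $n\ge100k$, this is attained up to a constant factor over three letters.*

### 1.3 Computing $k$-Edit Runs

Kolpakov and Kucherov [7] compute Hamming $k$-runs in $O(nk\log k+\mathsf{output})$ time. Under the edit distance, Landau and Schmidt [9] report locally optimal approximate tandem repeats in $O(nk\log k\log n)$ time. Sokol, Benson and Tojeira [11] study a different notion, with one budget of $k$ edits for a whole repetition. In Section 5 we use Theorem 1 to obtain a running time linear in $n$.

**Theorem 3.** *All $k$-edit runs of a string of length $n$ can be computed in $O(nk\log^2(2k))$ time.*

This is within a factor $O(\log^2(2k))$ of the worst-case output size. We do not know whether that factor can be removed.

## 2 Upper Bound on the Number of $k$-Runs

We extend $T$ to all integer positions by a fixed letter. For an interval $I$ and a shift $h\in\mathbb Z$, let $\mathrm{dist}(I,h)=d(T[I],T[I+h])$. Both distances have the following standard properties.

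- **(D1)** $d$ is symmetric, satisfies the triangle inequality, and is at least the difference of the lengths.
- **(D2)** Removing the first letters of both strings, or the last letters of both, does not increase $d$. Thus $\mathrm{dist}(I,h)\le\mathrm{dist}(J,h)$ for $I\subseteq J$.
- **(D3)** $d(X_1X_2,Y)=\min_{Y=Y_1Y_2}\big(d(X_1,Y_1)+d(X_2,Y_2)\big)$.

**Definition 4.** A pair $(i,\ell)\in[1..n]^2$ is a *breakpoint* if, for some $v>i+\ell$,
$$e:=d\big(T[i+1..i+\ell),T[i+\ell+1..v)\big)\le k\quad\text{and}\quad d\big(T[i..i+\ell),T[i+\ell..v)\big)>e.$$

**Observation 5.** *Let $\ell,m\ge1$ and $F(i)=d(T[i..i+\ell),T[i+\ell..i+\ell+m))$. If $(i,\ell)\in[1..n]^2$, $F(i+1)\le k$ and $F(i+1)<F(i)$, then $(i,\ell)$ is a breakpoint.*

*Proof.* Take $v=i+\ell+m$. By (D2), $e\le F(i+1)$. ∎

We pay for breakpoints with the decrease of a similarity score.

**Definition 6.** A *score* is a function $\psi(I,h)$ of an interval and a shift with the following properties, where $C$ is an absolute constant.

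- **(S1)** If $I\subseteq I'$, then $0\le\psi(I',h)\le\psi(I,h)\le Ck$.
- **(S2)** If $\psi(I,h)>0$, then $\mathrm{dist}(I,h)\le12k$.
- **(S3)** If $I=[x..y)$ and an interval $N$ contains $[x+h-3k..y+h+3k)$, then $|\psi(I,h)-\psi(I,h+g)|\le C\,\mathrm{dist}(N,g)$ for every $g$.
- **(S4)** Let $I$ be the right half of $I'$, with $|I|=W\ge k$. The number of breakpoints $(i,\ell)$ with $i\in I'\setminus I$ and $\ell\in[2W..4W)$ is at most $\sum_{h\in[0..5W)}\big(\psi(I,h)-\psi(I',h)\big)$.

**Lemma 7.** *Both distances admit a score.*

*Proof for the Hamming distance.* Let $\psi(I,h)=\max(0,k+1-\mathrm{dist}(I,h))$. Properties (S1)–(S3) follow from (D1) and (D2).

In (S4), write $I=[x..y)$. A breakpoint $(i,\ell)$ counted there has $y\le i+\ell$, $T[i]\ne T[i+\ell]$ and $\mathrm{dist}([i+1..y),\ell)\le k$. Hence $\psi([i+1..y),\ell)-\psi([i..y),\ell)=1$. Summing over $i$ and $\ell$ gives (S4). ∎

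The score for the edit distance is constructed in Section 3. The rest of this section treats both distances together. Put $K=28k$.

The next lemma distributes the cost of a long alignment among its parts.

**Lemma 8.** *Suppose that $\mathrm{dist}(J,g)\le K$. Each interval $N\subseteq J$ can be assigned a shift $g_N$ so that:*

1. *$|g_N-g|\le K$, and $g_N=g$ for the Hamming distance;*
2. *$\sum_N\mathrm{dist}(N,g_N)\le2cK$ for every family of such intervals that covers each position at most $c$ times.*

*Proof.* By (D3), $T[J+g]$ can be cut into consecutive pieces $T[\alpha(x)..\alpha(x+1))$, $x\in J$, whose costs $e_x=d(T[x],T[\alpha(x)..\alpha(x+1)))$ sum to at most $K$. The length of piece $x$ differs from 1 by at most $e_x$. For the Hamming distance it equals 1.

For $N=[x..y)$ set $g_N=\alpha(x)-x$. This gives the first claim. Let $e=\sum_{z\in N}e_z$. The string $T[\alpha(x)..\alpha(y))$ is within distance $e$ of $T[N]$, and its length is within $e$ of $|N|$. Adjusting its right end gives $\mathrm{dist}(N,g_N)\le2e$, which proves the second claim. ∎

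For an interval $I=[x..y)$ of positive length divisible by 4, define its set of approximate periods and its *density*:
$$G(I)=\{g\in[0..|I|/4):\mathrm{dist}([x..y-g),g)\le K\},\qquad \rho(I)=\frac{4|G(I)|}{|I|}\in(0,1].$$

**Lemma 9.** *Among any $H\ge|I|$ consecutive shifts $h$, at most $2\rho(I)H$ satisfy $\mathrm{dist}(I,h)\le14k$.*

*Proof.* Let $h$ and $h+g$ be two such shifts, with $0\le g<|I|/4$. By (D2), both $T[x..y-g)$ and $T[x+g..y)$ are within distance $14k$ of $T[x+g+h..y+h)$. Hence $g\in G(I)$.

So any $|I|/4$ consecutive integers contain at most $|G(I)|$ such shifts. The whole range is covered by at most $5H/|I|$ ranges of this length. ∎

Fix a *root* interval $R$ whose length is $K$ times a power of two. Halve it repeatedly down to length $K$. The resulting intervals other than $R$ are called *blocks*, and $\hat I$ denotes the parent of a block $I$. Let
$$\Delta(I,h)=\psi(I,h)-\psi(\hat I,h)\ge0,\qquad \mathrm{loss}(I)=\sum_{h\in[0..5|I|)}\Delta(I,h).$$

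For a fixed shift, the values $\Delta(I,h)$ telescope along a chain of blocks. However, blocks of different lengths use different ranges of shifts. We use the approximate periods of a long block to spread all these ranges over a common one.

**Lemma 10.** *The total loss of all blocks is $O(k|R|)$.*

*Proof.* A block has *class* $t\ge0$ if its density lies in $(2^{-t-1},2^{-t}]$. Fix $t$ and put $\rho=2^{-t}$. Let $J$ be an inclusion-maximal block of class $t$, and let $L=|J|$. Let $\mathcal F$ be the family of blocks of class $t$ contained in $J$. We show that
$$\sum_{I\in\mathcal F}\mathrm{loss}(I)=O(k\rho L).\tag{1}$$
The maximal blocks of one class are disjoint and $\sum_t2^{-t}=2$, so (1) implies the lemma.

For $I=[x..x+W)\in\mathcal F$, let
$$Z(I)=\{h\in[0..5W):\psi(I,h)>0\},\qquad N(I)=[x-2W..x+8W).$$
Only shifts in $Z(I)$ contribute to $\mathrm{loss}(I)$. By (S2) and Lemma 9, $|Z(I)|\le10\rho W$. In particular, $\mathrm{loss}(I)=O(k\rho W)$.

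For each length $W$, there are at most 18 blocks $I\in\mathcal F$ such that $N(I)$ is contained in neither half of $J$. Over all lengths, these blocks contribute $O(k\rho L)$. It remains to fix a half $J'$ of $J$ and consider $\mathcal F'=\{I\in\mathcal F:N(I)\subseteq J'\}$.

*Moving the shifts.* Let $G=G(J)$ if $J'$ is the left half, and $G=-G(J)$ otherwise. Then $|G|>\rho L/8$. Every $g\in G$ satisfies $|g|<L/4$ and $\mathrm{dist}(J',g)\le K$.

Apply Lemma 8 to $J'$ and each $g\in G$. Write $g_I=g_{N(I)}$ and $e(I,g)=\mathrm{dist}(N(I),g_I)$. For blocks of one length, the intervals $N(I)$ cover each position at most 10 times. Therefore
$$\sum_{I\in\mathcal F',\,|I|=W}e(I,g)\le20K\quad\text{for all }W\text{ and }g.\tag{2}$$
For $h\in[0..5W)$, property (S3) applies to both $I$ and $\hat I$ with $N=N(I)$. Hence
$$\Delta(I,h)\le\Delta(I,h+g_I)+2C\,e(I,g).\tag{3}$$
Since $K\le W$ and $10W\le L/2$, we also have $|h+g_I|\le L$.

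*Bounding multiplicities.* Fix $I\in\mathcal F'$ and an integer $h'$. We claim that $O(\rho W)$ pairs $(h,g)\in Z(I)\times G$ satisfy $h+g_I=h'$. Such a pair is determined by $g$.

For the Hamming distance, $h'-g\in Z(I)$, and the claim follows.

For the edit distance, $h'-g\in Z(I)+[-K..K]$. This set is covered by 56 translates of $Z(I)+[0..k]$. Changing a shift by one changes $\mathrm{dist}(I,\cdot)$ by at most 2. So all shifts in $Z(I)+[0..k]\subseteq[0..6W)$ have distance at most $14k$. By Lemma 9 there are at most $12\rho W$ of them, which proves the claim.

*Summation.* Sum (3) over $h\in Z(I)$ and average over $g\in G$. The claim and $|G|>\rho L/8$ give
$$\mathrm{loss}(I)\le O\!\left(\frac{|I|}{L}\right)\sum_{|h'|\le L}\Delta(I,h')\;+\;O(\rho|I|)\cdot\frac1{|G|}\sum_{g\in G}e(I,g).\tag{4}$$
By (2), the second terms sum over $\mathcal F'$ to $\sum_WO(\rho WK)=O(k\rho L)$.

For the first terms, let $I_z$ be the shortest block of $\mathcal F$ containing a position $z\in J$. Telescoping along the ancestors of $I_z$ yields
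$$\sum_{I\in\mathcal F'}|I|\,\Delta(I,h')=\sum_{z\in J}\ \sum_{I\in\mathcal F':\,z\in I}\Delta(I,h')\le\sum_{z\in J}\psi(I_z,h').$$
The block $I_z$ has density at most $\rho$. By (S1), (S2) and Lemma 9, $\sum_{|h'|\le L}\psi(I_z,h')=O(k\rho L)$. So the first terms of (4) sum to $O(1/L)\cdot L\cdot O(k\rho L)=O(k\rho L)$. This proves (1). ∎

**Theorem 11.** *Under both distances, a string of length $n$ has $O(nk)$ breakpoints.*

*Proof.* At most $2Kn$ breakpoints have $\ell<2K$. We count the others, so assume $n\ge2K$. Choose $\Lambda=K2^j\in[n..2n)$. For $\tau\in[0..\Lambda)$, the root $R_\tau=[1-\tau..1-\tau+2\Lambda)$ contains $[1..n]$.

Given a breakpoint $(i,\ell)$, let $W$ be the block length with $2W\le\ell<4W$. Since $2W$ divides $\Lambda$, the block of length $W$ containing $i$ is a left child for exactly half of the values $\tau$.

Fix $\tau$ for which this happens for at least half of the breakpoints. By (S4), their number is at most the total loss of the right children. This is $O(nk)$ by Lemma 10. ∎

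*Proof of the upper bounds in Theorems 1 and 2.* At most $n$ runs of each kind start at position 1. If a $k$-run of period $\ell$ starts at $i+1>1$, then $(i,\ell)$ is a breakpoint by Observation 5. This proves the upper bound of Theorem 1.

Observation 5 in fact counts every decrease of $\min(f_\ell,k+1)$. The increases are decreases for the reversed string.

If a uniform $k$-run starts at $i+1>1$, then $T[i]\ne T[i+\ell]$ or $T[i+\ell]\ne T[i+2\ell]$. In the first case $(i,\ell)$ is a breakpoint of $T$. In the second, $(n+1-i-2\ell,\ell)$ is a breakpoint of the reverse of $T$.

Finally, consider free $k$-runs. Each length $m\le k$ has at most one. Suppose that a free $k$-run of length $m>k$ starts at $i+1>1$, and write $T[i+1..i+m]=XY$ with $\mathrm{ed}(X,Y)\le k$. Both parts are non-empty, so $(i,|X|)$ is a breakpoint by Observation 5. Since $|m-2|X||\le k$, each breakpoint is used at most $2k+1$ times. This gives $O(nk^2)$, and the bound $n^2$ is trivial. ∎

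## 3 Distance Matrices and Their Potential

This section proves Lemma 7 for the edit distance. We use the Monge structure of alignment matrices, which underlies incremental string comparison [8] and Tiskin's seaweed combing [12]; see [3, Section 8] for combing in a band. Our potential is modelled on the number of seaweed pairs that have not yet crossed. We write it as a quadratic form, which makes its stability under edits easy to prove. No result of those papers is needed.

Let $w=3k$. Matrices are indexed by $[-w..w]^2$. An entry $(a,b)$ is on the *border* if $|a|=w$ or $|b|=w$, and is *interior* otherwise. An integer matrix $A$ is *admissible* if $A[a,b]=|a-b|$ on the border and each function
$$p_a(b)=A[a,b]-A[a+1,b],\qquad a\in[-w..w),$$
is non-decreasing. Then $p_a(-w)=-1$ and $p_a(w)=1$, so $p_a$ takes values in $\{-1,0,1\}$. The matrices $|a-b|$ and
$$\Gamma[a,b]=2w-|a+b|$$
are both admissible, and $\Gamma[a,b]\ge|a-b|$.

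For an admissible $A$ and $|a|<w$, the set $B_a=\{b:p_{a-1}(b)\ge0\ge p_a(b)\}$ is an interval that avoids $\pm w$. To *raise* row $a$ is to add 1 to $A[a,b]$ for all $b\in B_a$. Equivalently, the row is replaced by
$$1+\min(A[a-1,\cdot],\,A[a,\cdot],\,A[a+1,\cdot]).$$
The raise is *proper* if $B_a\ne\emptyset$. It preserves admissibility, because the new differences
$$p'_{a-1}=\max(0,\,p_{a-1},\,p_{a-1}+p_a)-1,\qquad p'_a=\min(0,\,p_a,\,p_{a-1}+p_a)+1$$
are non-decreasing.

For a string $P$, let $D(P;u,v)=\mathrm{ed}(P,T[u..v))$ if $u\le v$, and $D(P;u,v)=|P|+u-v$ if $u>v$. Changing $u$ or $v$ by one changes $D$ by at most one. For $I=[x..y)$ define
$$M_{I,h}[a,b]=\min\big(\Gamma[a,b],\ D(T[I];\,x+h+a,\,y+h+b)\big).$$
The second argument is at least $|a-b|$, with equality when $I$ is empty. Hence $M_{I,h}[a,b]=|a-b|$ on the border, and everywhere when $I$ is empty.

**Lemma 12.** *The matrix $M_{[x..y),h}$ is obtained from $M_{[x+1..y),h}$ as follows: for $a=w-1,w-2,\dots,-w+1$, raise row $a$ if $T[x]\ne T[x+h+a]$. In particular, all matrices $M_{I,h}$ are admissible.*

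*Proof.* Denote the old matrix by $M$ and the new one by $M'$. Let $c_a=1$ if $T[x]\ne T[x+h+a]$, and $c_a=0$ otherwise. For $|a|<w$ we have
$$M'[a,b]=\min\big(M[a,b]+c_a,\ M[a-1,b]+1,\ M'[a+1,b]+1\big).\tag{5}$$
Indeed, the values of $D$ satisfy this recurrence. For $u<v$ it is the usual edit distance recurrence, and for $u\ge v$ it follows from $D=|P|+u-v$. The choice $M=M'=\Gamma$ satisfies it too. Hence so does the entrywise minimum.

When row $a$ is processed, the current matrix is admissible by induction. Its rows with index greater than $a$ come from $M'$, and the others come from $M$. If $c_a=0$, then (5) leaves the row unchanged, as adjacent rows differ by at most 1. If $c_a=1$, then (5) raises it. ∎

For interior $(a,b)$, put
$$\partial A[a,b]=A[a-1,b+1]+A[a+1,b-1]-A[a-1,b-1]-A[a+1,b+1].$$
Let $\langle\cdot,\cdot\rangle$ denote the sum of entrywise products over interior entries. The *potential* of $A$ is
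$$\Psi(A)=\langle\partial A+\partial\Gamma,\ \Gamma-A\rangle.$$

**Lemma 13.** *Let $A$ and $A'$ be admissible.*

1. *If $A\le A'$ entrywise, then $\Psi(A)\ge\Psi(A')$.*
2. *$|\Psi(A)-\Psi(A')|\le32w\cdot\max_{a,b}|A[a,b]-A'[a,b]|$.*
3. *If $A'$ results from $A$ by a proper raise, then $\Psi(A)-\Psi(A')\ge1$.*

*Proof.* The matrices $U=\Gamma-A$ and $U'=\Gamma-A'$ vanish on the border. Opposite offsets have equal coefficients in $\partial$, so $\langle\partial U,U'\rangle=\langle\partial U',U\rangle$. Since $\Psi(A)=\langle2\partial\Gamma-\partial U,U\rangle$, we obtain
$$\Psi(A)-\Psi(A')=\langle2\partial\Gamma-\partial U-\partial U',\,U-U'\rangle=\langle\partial A+\partial A',\,A'-A\rangle.\tag{6}$$

For a fixed row $a$, the function $q=p_{a-1}+p_a$ is non-decreasing with values in $[-2..2]$, and $\partial A[a,b]=q(b+1)-q(b-1)$. Thus $\partial A\ge0$, each of its rows sums to at most 8, and all its entries sum to at most $16w$. The same holds for $A'$. Claims 1 and 2 now follow from (6).

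For claim 3, let $a$ be the raised row and $b=\min B_a$. Then
$$p'_a(b)=p_a(b)+1>p_a(b-1)=p'_a(b-1),$$
so $\partial A'[a,b]\ge1$. The entry $(a,b)$ contributes at least 1 to (6), and no entry contributes a negative amount. ∎

*Proof of Lemma 7 for the edit distance.* Define $\psi(I,h)=\Psi(M_{I,h})/(2k)$.

**(S1)** We have $0\le M_{I,h}\le\Gamma\le2w$ and $\Psi(\Gamma)=0$. Lemma 13 gives
$$0\le\Psi(M_{I,h})\le64w^2,\tag{7}$$
so $\psi\le288k$. Extending $I$ by one position on either side does not decrease any entry of $M_{I,h}$. For entries with $u\le v$ this is (D2), and entries with $u>v$ keep their value. Monotonicity follows from Lemma 13(1).

**(S2)** If $\psi(I,h)>0$, then $M_{I,h}\ne\Gamma$. So $D(T[I];x+h+a,y+h+b)<2w$ for some $a,b$. Hence $\mathrm{dist}(I,h)\le2w+|a|+|b|\le12k$.

**(S3)** Consider an entry, with $u=x+h+a$ and $v=y+h+b$. If $u>v$, replacing $h$ by $h+g$ does not change it. Otherwise it changes by at most $\mathrm{dist}([u..v),g)\le\mathrm{dist}(N,g)$. By Lemma 13(2), $\psi$ changes by at most $48\,\mathrm{dist}(N,g)$.

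**(S4)** Write $I=[x..y)$. Let $(i,\ell)$ be one of the breakpoints to be counted, with $v$ and $e$ as in Definition 4. Then $i<y\le i+\ell$. By (D3), there is $v'\in[i+\ell+1..v]$ such that $e=e_1+e_2$, where
$$e_1=\mathrm{ed}(T[i+1..y),T[i+\ell+1..v')),\qquad e_2=\mathrm{ed}(T[y..i+\ell),T[v'..v)).$$
We must have $\mathrm{ed}(T[i..y),T[i+\ell..v'))>e_1$. Otherwise, adding $e_2$ would contradict Definition 4.

Take any $h\in[\ell-k..\ell+k]\subseteq[0..5W)$, and put $a=\ell-h$ and $b=v'-y-h$. Then $|a|\le k$ and $|a-b|\le e_1\le k$. So $|b|\le2k$ and $\Gamma[a,b]\ge3k>e_1$. Consequently,
$$M_{[i+1..y),h}[a,b]=e_1<M_{[i..y),h}[a,b].$$
Thus the process of Lemma 12 that turns $M_{I,h}$ into $M_{I',h}$ makes a proper raise of row $\ell-h$ at position $i$.

For a fixed $h$, different breakpoints give different raises. By Lemma 13(3), each breakpoint contributes at least $2k+1$ to $\sum_{h\in[0..5W)}(\Psi(M_{I,h})-\Psi(M_{I',h}))$. Dividing by $2k$ gives (S4). ∎

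## 4 Lower Bounds on the Number of $k$-Runs

Assume $n\ge100k$. The string $0^n$ has $\Omega(n)$ runs of each kind, so we may also assume $k\ge8$. All three constructions modify the *alternating string*, whose letter at position $x$ is $x\bmod2$.

We view an alignment as a sequence of columns, each holding two letters or a letter and a gap.

**Observation 14.** *Suppose that $\mathrm{ed}(X,Y)\le k$, that $|X|,|Y|\ge2$, and that $XY$ has $z$ letters $\#$, any two of them less than $|X|-k$ positions apart. Among the pair of first letters and the pair of last letters of $X$ and $Y$, let $\varepsilon$ pairs consist of a 0 and a 1. Then $z+\varepsilon\le k$.*

*Proof.* In an alignment of cost at most $k$, two letters in one column are at least $|X|-k$ positions apart in $XY$. So the letters $\#$ occupy $z$ different columns, each of cost 1. If the first letters are a 0 and a 1, then the first column has cost 1 and contains no $\#$. The same holds for the last column. ∎

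*Proof of the lower bound in Theorem 1.* Let $s$ be an even integer nearest to $n/2$. For each odd $\ell$ with $n/8\le\ell\le n/4$ we exhibit $\Omega(k)$ runs of period $\ell$. For a centre $c$, write $X=T[c-\ell..c)$ and $Y=T[c..c+\ell)$.

*Edit distance.* In the alternating string, replace the letters at positions $s+3t$, for $t\in[1..k)$, by $\#$.

If $c=s+3t$, delete the last letter of $X$ and the first letter of $Y$, which is a $\#$. The remaining letters are aligned at the even distance $\ell+1$, so they differ only at the other $k-2$ letters $\#$. Hence $\mathrm{ed}(X,Y)\le k$.

If $c=s+3t+2$, then $z=k-1$ and $\varepsilon=2$, so Observation 14 gives $\mathrm{ed}(X,Y)>k$. Thus there are at least $k-1$ runs of period $\ell$.

*Hamming distance.* Let $T[x]$ be $x\bmod2$ for $x<s$, 0 for $x\in[s..s+2k]$, and $(x+1)\bmod2$ afterwards. For $c\in[s..s+2k+1]$, the distance $d_H(X,Y)$ is the number of odd integers in $[s..c)$ plus the number of even integers in $[c..s+2k]$. This equals $k+1$ for even $c$ and $k$ for odd $c$, which gives $k+1$ runs. ∎

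*Proof of the lower bound in Theorem 2.* Put
$$g=2\lfloor k/8\rfloor,\qquad s=\min\big(\lfloor k/2\rfloor,\lfloor n/(25k)\rfloor\big)\ge4.$$
Let $c_1$ be an even integer nearest to $n/2$, and let $c_t=c_1+(t-1)g$ for $t\in[1..s]$. Then $c_s-c_1\le n/100$ and $c_s-c_1=\Omega(\min(k^2,n))$.

In the alternating string, write $\#$ at $c_1,\dots,c_s$. Also write $\#$ in a *reservoir* of $k-s$ consecutive positions ending at $c_1-3k$. There are $k$ letters $\#$ in total, at most $n/20$ positions apart.

For $n/4\le r\le n/3$ and $p\in[c_1..c_s]$, the substring $S=T[p-r..p+r]$ contains all of them. We claim that $S$ is a $k$-near-square if and only if $p-r$ is odd.

Suppose that $p-r$ is odd. Choose $t$ with $0\le c_t-p<g$. Delete the letter at $c_t$ and $2(c_t-p)\le k/2\le k-s$ consecutive letters of the reservoir. Restore the original letter at every other $\#$. After these $k$ edits, the parts before and after $c_t$ are alternating strings of equal length that begin with 1. So the result is a square.

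Suppose that $p-r$ is even and $S=XY$ with $\mathrm{ed}(X,Y)\le k$. Then $S$ begins and ends with 0. The cut between $X$ and $Y$ is within $k$ positions of $p$, and hence away from the reservoir. One of the two positions next to the cut is odd, so it holds a 1. Therefore $z=k$ and $\varepsilon\ge1$, contradicting Observation 14.

Each of the $\Omega(n)$ lengths $2r+1$ thus has at least $(c_s-c_1)/2$ free $k$-runs. ∎

## 5 Computing $k$-Edit Runs in $O(nk\log^2(2k))$ Time

We follow the strategy that Kolpakov and Kucherov [7] use for the Hamming distance: search near the boundaries of the Lempel–Ziv factorisation, and copy the answers inside phrases. The search is a form of banded combing, cf. [3].

Assume $k\le n$. For periods $\ell<k$ all positions qualify, so these periods are trivial. For $\ell\ge k$ and $i\in[1..n-2\ell]$, call $(i,\ell)$ a *switch* if exactly one of $f_\ell(i)$ and $f_\ell(i+1)$ is at most $k$. By Theorem 1 there are $O(nk)$ switches. It suffices to find them all and to test $f_\ell(1)\le k$ for every $\ell$.

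Let $W=k2^j\le n$, and let $y\in[W..n+W]$ be a multiple of $W$. The *tile* $(y,W)$ is the set of pairs $[y-W..y)\times[W..2W)$. Its *width* is $W$ and its *range* is $[y-W..y+4W)$. The range contains $[i..i+2\ell]$ for every pair $(i,\ell)$ in the tile.

We preprocess $T$, with $O(n)$ letters of padding, in $O(n)$ time for constant-time longest common extension queries in both directions [2, 5].

**Lemma 15.** *For a tile $(y,W)$, the sets $\{i\in[y-W..y]:f_\ell(i)\le k\}$ for all $\ell\in[W..2W)$ can be computed, as unions of intervals, in $O(Wk\log(2k))$ time.*

*Proof.* Split the periods into $W/k$ groups $[h..h+k)$. We process one group in $O(k^2\log(2k))$ time.

First we list the proper raises made by Lemma 12 as the interval grows from $[y..y)$ to $[y-W..y)$. Each function $p_a$ is stored by its two thresholds, so computing $B_a$ and raising a row take constant time.

The steps $(x,a)$ of the process occur in decreasing lexicographic order. For each row with $B_a\ne\emptyset$, a heap holds its next step with $T[x]\ne T[x+h+a]$, found by one extension query. After raising row $a$, we update the heap for rows $a-1$, $a$ and $a+1$. By (7) and Lemma 13(3), there are $O(k^2)$ proper raises.

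The mirror procedure lists the $O(k^2)$ proper raises that produce the matrices
$$M^{\to}_z[a,b]=\min\big(\Gamma[a,b],\,D(T[y..z);\,y+h+b,\,z+h+a)\big),\qquad z\in[y..y+2W].$$

Let $\ell=h+a$ with $a\in[0..k)$. By (D3),
$$f_\ell(i)=\min_v\big(D(T[i..y);\,i+\ell,\,v)+D(T[y..i+\ell);\,v,\,i+2\ell)\big).$$
Here $v$ may range over all integers. Indeed, if $v\notin[i+\ell..i+2\ell]$, moving it towards this interval lowers one term by 1 and raises the other by at most 1.

Write $v=y+h+b$. A sum of at most $k$ forces $|b|\le2k$, and $\Gamma[a,b]>k$ for all such $b$. Hence
$$f_\ell(i)\le k\iff\min_{|b|\le2k}\big(M_{[i..y),h}[a,b]+M^{\to}_{i+\ell}[a,b]\big)\le k.$$

For each $a$, keep these $4k+1$ sums in a segment tree with range addition and global minimum. Start from the values $2|a-b|$, and apply the raises of row $a$ needed for $i=y-W$. As $i$ increases, undo the left raises and apply the right raises of that row, visiting only the positions where a raise occurs. Each raise causes at most two range updates, which gives the stated time. ∎

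In the Lempel–Ziv factorisation of $T$, each *phrase* is the longest non-empty prefix of the remaining suffix that has an occurrence starting earlier, or a single letter if there is none. The phrases and their earlier occurrences can be computed in $O(n)$ time [4].

A switch $(i,\ell)$ is *primary* if $[i..i+2\ell]$ is not contained in one phrase. A phrase is *$W$-long* if its length is at least $W/(4k+4)$. A tile of width $W$ is *live* if its range contains the start of a phrase and at least $W/2$ positions of $W$-long phrases.

**Lemma 16.** *Every primary switch lies in a live tile. The live tiles have total width $O(n\log(2k))$ and can be listed in $O(n)$ time.*

*Proof.* Consider the tile containing a primary switch. Its range contains a phrase start. It also contains a substring $XY$ of $T[1..n]$ with $|Y|\ge W$ and $\mathrm{ed}(X,Y)\le k$.

An optimal alignment splits $Y$ into at most $k$ single letters and at most $k+1$ pieces that occur in $X$. A phrase starting in such a piece reaches at least its end. So $Y$ contains at most $2k+1$ phrase starts and meets at most $2k+2$ phrases. Those that are not $W$-long cover at most $W/2$ positions. Hence the tile is live.

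A live range that meets a phrase contains its first or last position. Thus a phrase of length $p$ meets at most 10 live ranges of each width, and it is $W$-long only for $W\le(4k+4)p$. The total width is therefore at most
$$2\sum_{\text{phrases}}\ \sum_{W\le(4k+4)p}10\min(p,5W)=O(n\log(2k)).$$

There are $O(nk/W)$ phrases that are $W$-long, and their list can be filtered from the list for $W/2$. Using this list and prefix counts of phrase starts, we find the live tiles of width $W$ in $O(nk/W)$ time. These costs sum to $O(n)$. ∎

*Proof of Theorem 3.* Apply Lemma 15 to all live tiles and, for each width, to the tile containing the pairs with $i=1$. By Lemma 16 this takes $O(nk\log^2(2k))$ time. It gives all primary switches and all tests $f_\ell(1)\le k$. Radix sort the primary switches by $(i,\ell)$.

For $i=1,\dots,n$ we now build the list of switches $(i,\ell)$, sorted by $\ell$. Suppose that the phrase containing $i$ ends at position $j$ and also occurs $\delta>0$ positions earlier. For $i+2\ell\le j$, the pair $(i,\ell)$ is a switch exactly when $(i-\delta,\ell)$ is one. So we copy a prefix of the list for $i-\delta$ and append the primary switches at $i$. If the phrase is a single letter, there is nothing to copy.

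By Theorem 1, this takes $O(nk)$ time in total. Sorting the switches by $(\ell,i)$ then yields all $k$-edit runs. ∎
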